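\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremN}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{rmkN}{Remark}

\title[Topologically trivial involutions]{Topologically trivial involutions on surfaces of general type with arbitrary $p_g\ge 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p_g\ge1$ we construct simply connected minimal surfaces of general type with a holomorphic involution which is isotopic to the identity through homeomorphisms. The slopes $K^2/\chi$ of the examples approach both ends of the range allowed for such surfaces. One series has a fibration of genus $2$ and lies outside the published classification of genus $2$ fibrations with an automorphism acting trivially on cohomology.
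\end{abstract}

\maketitle

\section{Introduction}

A nontrivial automorphism of a curve of genus at least $2$ acts nontrivially on cohomology. For surfaces the corresponding statement fails, and the exceptions have been studied since the work of Peters \cite{Pet} and of Mukai and Namikawa \cite{MN}. Following Catanese and Liu \cite{CL21}, we write
\[
\Aut_*(S)\subset\Aut_\sharp(S)\subset\Aut_\Z(S)\subset\Aut_\Q(S)
\]
for the groups of automorphisms of a surface $S$ which are, respectively, smoothly isotopic to the identity, homotopic to the identity, trivial on $H^*(S,\Z)$, and trivial on $H^*(S,\Q)$.

Let $S$ be minimal of general type. Cai \cite{Cai04} proved that $|\Aut_\Q(S)|\le4$ if $\chi(\OO_S)>188$. Irregular surfaces with $\Aut_\Q(S)\neq1$ were studied in \cite{CLZ} and \cite{CL18}. Examples with $\Aut_\Z(S)\ne1$ are scarce. Cai \cite{Cai06} found some with $q=1$, and Catanese and Frapporti \cite{CF} found one among the surfaces isogenous to a product with $p_g=q=0$. All of these have infinite fundamental group, so the action on cohomology does not determine the homotopy class. For properly elliptic surfaces see \cite{CLS}.

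Catanese \cite{Cat13} raised the question whether surfaces of general type are rigidified, that is, whether $\Aut_*(S)=1$. The topological form of the question asks whether $\Aut_\sharp(S)=1$ (cf.\ \cite{CL21}). In view of Cai's bound one might expect this at least when $\chi(\OO_S)$ is large, so that any exceptions would form finitely many families. We show that it fails for every positive geometric genus, and already for involutions. The following is proved in Section 4.

\begin{theoremN}
For all integers $m,n\ge1$ there is a simply connected minimal surface $S$ of general type with
\[
p_g(S)=mn,\qquad K_S^2=2(2m-1)(2n-1)-1,
\]
having a holomorphic involution $\sigma$ which acts trivially on $H^*(S,\Z)$ and is isotopic to the identity through homeomorphisms.
\end{theoremN}

The surface $S$ is a compactification of the affine surface
\[
U:\qquad u^2=f(x)-y,\qquad v^2=h(y)-x,
\]
where $f$ and $h$ are general polynomials of degrees $2m+1$ and $2n+1$. Let $\sigma_1$ and $\sigma_2$ change the sign of $u$ and of $v$ respectively. Then $\sigma=\sigma_1\sigma_2$, and there is a commutative diagram of double covers
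\[
\xymatrix{
U\ar[r]\ar[d] & U/\sigma_2=\C^2_{x,u}\ar[d]\\
U/\sigma_1=\C^2_{y,v}\ar[r] & \C^2_{x,y}.}
\]
Without the terms $-y$ and $-x$ we would get the classical example of a product of two hyperelliptic curves, where $\sigma$ acts trivially on $H^2$ but by $-1$ on $H^1$. These two terms turn both intermediate quotients into affine planes, and this removes all the anti-invariant cohomology.

Let $k$ be the number of isolated fixed points of $\sigma$ and let $R$ be its fixed divisor. The invariants are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $m=1$, $n\ge2$ & $m,n\ge2$\\
\hline
$\chi(\OO_S)$ & $n+1$ & $mn+1$\\
$K_S^2$ & $4\chi-7$ & $8\chi-4m-4n-7$\\
$k$ & $6n+3$ & $(2m+1)(2n+1)$\\
$R$ & $n+6$ rational curves & $m+n+5$ rational curves\\
canonical map & pencil of genus $2$ & degree $4$ onto $\PP^1\times\PP^1$\\
\hline
\end{tabular}
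\end{center}

\medskip

In \cite{Cai06} it is asserted that a surface of general type with a fibration of genus $2$, $\chi\ge5$ and $\Aut_\Q\ne1$ has $q=1$ and $K^2=4\chi$. The surfaces with $m=1$ and $n\ge4$ are counterexamples to this assertion.

Section 2 fixes the notation. In Section 3 we describe the fixed locus of any cohomologically trivial involution on a simply connected minimal surface of general type, and deduce that $4\chi-12\le K^2\le8\chi$. Section 4 contains the construction and the proof of the Theorem. In Section 5 we compute the canonical maps and see that the coefficients $4$ and $8$ are both optimal.

The isotopy in the Theorem is only topological. We do not know whether $\sigma$ is smoothly isotopic to the identity, so the question about $\Aut_*(S)$ is not answered here.

\section{Notation and Conventions}

We work over $\C$. For a smooth projective surface $X$ we use:\\[4pt]
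$K_X$: a canonical divisor;\\
$p_g(X)$, $q(X)$: the geometric genus and the irregularity;\\
$\chi=\chi(\OO_X)=1-q(X)+p_g(X)$;\\
$e(\cdot)$: the topological Euler number;\\
$H^*_c(\cdot)$: cohomology with compact supports;\\
$\equiv$: linear equivalence;\\
$(-r)$-curve: a smooth rational curve of self-intersection $-r$.

\medskip

An involution is an automorphism of order exactly $2$. On a smooth surface its fixed locus is the disjoint union of $k$ points and a smooth curve $R$, which may be reducible or empty.

We use the following standard description of bidouble covers (\cite{Cat84}, \cite{Par}). Let $Y$ be a smooth surface, and let $P,Q\in\C(Y)^*$ be such that none of $P$, $Q$, $PQ$ is a square. Let $\pi\colon S\to Y$ be the normalization of $Y$ in $\C(Y)(\sqrt P,\sqrt Q)$. Its Galois group is $G=\{1,\sigma_1,\sigma_2,\sigma\}$, where $\sigma_1$ changes only the sign of $\sqrt P$, $\sigma_2$ changes only the sign of $\sqrt Q$, and $\sigma=\sigma_1\sigma_2$. If $P$ and $Q$ have orders $\alpha$ and $\beta$ along a prime divisor of $Y$, then its inertia group is generated by $\sigma_1^\alpha\sigma_2^\beta$. We denote by $B_1$, $B_2$, $B_3$ the sums of the prime divisors with inertia $\sigma_1$, $\sigma_2$, $\sigma$.

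If each $B_i$ is smooth and $B=B_1+B_2+B_3$ has normal crossings, then $S$ is smooth. In local coordinates $\pi$ is $(s,t)\mapsto(s^2,t)$ over a smooth point of $B$, and $(s,t)\mapsto(s^2,t^2)$ over a node of $B$. The fixed divisor of $\sigma$ is the reduced preimage of $B_3$. There is one isolated fixed point of $\sigma$ over each point of $B_1\cap B_2$, and there are no others.

\section{Fixed divisors and numerical restrictions}

We first recall the results to be used.

\begin{prop}[Fixed point formulas, \cite{AS}]\label{prop:fix}
Let $\sigma$ be an involution of a smooth projective surface $S$. Then\\
(i) $\sum_i(-1)^i\tr(\sigma\,|\,H^i(S,\Q))=k+e(R)$;\\
(ii) $4\sum_i(-1)^i\tr(\sigma\,|\,H^i(S,\OO_S))=k-K_SR$;\\
(iii) the equivariant signature of $\sigma$ equals $R^2$.
\end{prop}

\begin{lemma}[Lemme 1.4 in \cite{Be}]\label{lem:deg}
A nondegenerate irreducible surface in $\PP^r$ has degree at least $r-1$. If it is not birationally ruled, then its degree is at least $2r-2$.
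\end{lemma}

\begin{lemma}[\S5 in \cite{Xiao}]\label{lem:xiao}
Let $S$ be a minimal surface of general type with $p_g\ge3$ whose canonical map is composed with a fibration of genus $2$. Then $K_S^2\ge4p_g-6$.
\end{lemma}

\begin{prop}[\cite{Per}, \cite{Qu}, with \cite{GGHKP}]\label{prop:quinn}
An orientation-preserving homeomorphism of a closed simply connected $4$-manifold which acts trivially on $H_2(\,\cdot\,,\Z)$ is isotopic to the identity through homeomorphisms.
\end{prop}

\begin{theorem}\label{thm:bounds}
Let $S$ be a simply connected minimal surface of general type, and let $\sigma$ be an involution acting trivially on $H^*(S,\Q)$. Then\\
(i) $\sigma$ acts trivially on $H^*(S,\Z)$ and is isotopic to the identity through homeomorphisms;\\
(ii) every component of $R$ is rational;\\
(iii) $k=4\chi+K_SR$ and $K_S^2=8\chi+R^2$;\\
(iv) $4\chi-12\le K_S^2\le8\chi$.
\end{theorem}

\begin{proof}
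$(i)$ The integral homology and cohomology of $S$ have no torsion, so $\sigma$ acts trivially on them. Now apply Proposition \ref{prop:quinn}.

$(ii)$ Let $F$ be the fixed locus. Smith's inequality \cite[Chapter III]{Br} and Proposition \ref{prop:fix}$(i)$ give
\[
\sum_i\dim H^i(F,\Z/2)\le\sum_i\dim H^i(S,\Z/2)=e(S)=e(F).
\]
Hence $H^1(F,\Z/2)=0$.

$(iii)$ By the Hodge decomposition $\sigma$ acts trivially on $H^i(S,\OO_S)$. Its equivariant signature is the signature $K_S^2-8\chi$ of $S$. So the claim follows from Proposition \ref{prop:fix}$(ii)$ and $(iii)$.

$(iv)$ Since $K_S$ is nef, smooth rational curves on $S$ have negative self-intersection. Thus $R^2\le0$, which gives the upper bound.

The lower bound reads $K_S^2\ge4p_g-8$, so we may assume $p_g\ge3$. The canonical map $\varphi$ factors through $S/\sigma$, and a resolution of $S/\sigma$ has geometric genus $p_g$.

Suppose that the image of $\varphi$ is a surface $Z\subset\PP^{p_g-1}$. Then $d=\deg\varphi$ is even and $K_S^2\ge d\deg Z$. If $d\ge4$, we use $\deg Z\ge p_g-2$. If $d=2$, then $Z$ is birational to $S/\sigma$ and so is not ruled, whence $\deg Z\ge2p_g-4$ by Lemma \ref{lem:deg}. In both cases $K_S^2\ge4p_g-8$.

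Suppose that the image is a curve. Since $q=0$, we have $K_S\equiv(p_g-1)M+Z'$, where $M$ is an irreducible general member of a rational pencil and $Z'\ge0$. Thus $K_S^2\ge(p_g-1)K_SM$. If $M^2>0$, then $K_SM\ge p_g-1$, and $(p_g-1)^2\ge4p_g-8$. If $M^2=0$, then $|M|$ is a fibration. When its genus is at least $3$ we have $K_SM\ge4$, and when its genus is $2$ we apply Lemma \ref{lem:xiao}.
\end{proof}

\section{Bidouble covers with a topologically trivial involution}

Fix $m,n\ge1$ and put $a=2m+1$, $b=2n+1$. Let $f$ and $h$ be monic polynomials of degrees $a$ and $b$ such that
\begin{equation}\label{eq:simple}
h(f(x))-x\ \text{ has only simple roots.}
\end{equation}
For example, $f(x)=x^a$ and $h(y)=y^b$ satisfy this. We set
\[
P=f(x)-y,\qquad Q=h(y)-x,
\]
\[
U=\{(x,y,u,v)\in\C^4\mid u^2=P,\ v^2=Q\}.
\]

\begin{theorem}\label{thm:main}
The surface $U$ is a Zariski open subset of a simply connected minimal surface $S$ of general type with $p_g(S)=mn$ and $K_S^2=2(2m-1)(2n-1)-1$. The map $(x,y,u,v)\mapsto(x,y,-u,-v)$ extends to an involution $\sigma$ of $S$ which acts trivially on $H^*(S,\Z)$ and is isotopic to the identity through homeomorphisms.
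\end{theorem}

\subsection{\bf The branch divisor}

Let $Y$ be the complete toric surface with torus coordinates $x,y$ whose invariant curves are, in cyclic order,
\[
D_{-1,0},\ D_{0,1},\ D_{1,a+1},\ D_{1,a},\dots,D_{1,1},\dots,D_{b,1},\ D_{b+1,1},\ D_{1,0},\ D_{0,-1}.
\]
Here $D_{i,j}$ is the curve along which $x$ has order $-i$ and $y$ has order $-j$. Any two consecutive vectors $(i,j)$ form a basis of $\Z^2$, so $Y$ is smooth. It is obtained from $\PP^1\times\PP^1$ by blowing up repeatedly over $(\infty,\infty)$.

The curves $D_{-1,0}$ and $D_{0,-1}$ are the closures of the coordinate axes. The other curves form a chain whose complement is $\C^2$, and we call them the boundary curves. If $w'$, $w$, $w''$ are consecutive vectors, then $w'+w''=-(D_w^2)\,w$ by \cite[\S2.5]{Fu}.

Along a boundary curve $D_{i,j}$ the functions $P$ and $Q$ have poles of orders
\[
\alpha=\max(ai,j),\qquad\beta=\max(bj,i).
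\]
There is no cancellation along $D_{1,a}$, because $P/x^a$ restricts there to $1-y/x^a$, and $y/x^a$ is a coordinate on $D_{1,a}$. The same holds for $Q$ along $D_{b,1}$. Since $a$ and $b$ are odd, we obtain Table 1.

\begin{center}
\renewcommand{\arraystretch}{1.2}
Table 1: The boundary curves of $Y$\\[4pt]
\begin{tabular}{|l|c|c|c|c|}
\hline
$D$ & $D^2$ & $\alpha$ & $\beta$ & inertia\\
\hline
$D_{0,1}$ & $-a-1$ & $1$ & $b$ & $\sigma$\\
$D_{1,a+1}$ & $-1$ & $a+1$ & $b(a+1)$ & $1$\\
$D_{1,j}$, $2\le j\le a$ & $-2$ & $a$ & $bj$ & $\sigma_1\sigma_2^j$\\
$D_{1,1}$ & $-3$ & $a$ & $b$ & $\sigma$\\
$D_{i,1}$, $2\le i\le b$ & $-2$ & $ai$ & $b$ & $\sigma_1^i\sigma_2$\\
$D_{b+1,1}$ & $-1$ & $a(b+1)$ & $b+1$ & $1$\\
$D_{1,0}$ & $-b-1$ & $a$ & $1$ & $\sigma$\\
\hline
\end{tabular}
\end{center}

\medskip

Let $\Gamma_1$ and $\Gamma_2$ be the closures in $Y$ of the affine curves $P=0$ and $Q=0$. Let $\pi\colon S\to Y$ be the bidouble cover defined by $P$ and $Q$ as in Section 2. Its branch divisors are
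\[
B_1=\Gamma_1+\sum_{r=1}^{m}D_{1,2r},\qquad
B_2=\Gamma_2+\sum_{r=1}^{n}D_{2r,1},
\]
\[
B_3=D_{0,1}+D_{1,0}+D_{1,1}+\sum_{r=1}^{m}D_{1,2r+1}+\sum_{r=1}^{n}D_{2r+1,1}.
\]

\begin{lemma}\label{lem:smooth}
The surface $S$ is smooth, and $\pi^{-1}(\C^2)=U$.
\end{lemma}

\begin{proof}
The affine part of $\Gamma_1$ is the graph $y=f(x)$. At its place at infinity $x$ and $y$ have poles of orders $1$ and $a$. So $\Gamma_1$ meets the boundary in a single point, which lies on $D_{1,a}$ and on no other invariant curve. At this point $1/x$ is both a local equation of $D_{1,a}$ and a local parameter on the normalization of $\Gamma_1$. Hence $\Gamma_1$ is smooth and transversal to $D_{1,a}$. In the same way $\Gamma_2$ is smooth and meets the boundary only in one point of $D_{b,1}$, transversally.

By \eqref{eq:simple}, $\Gamma_1$ and $\Gamma_2$ meet transversally in $ab$ points of $\C^2$. No two adjacent boundary curves belong to the same $B_i$, and $D_{1,a}$ and $D_{b,1}$ belong to $B_3$. Thus each $B_i$ is smooth and $B$ has normal crossings, so $S$ is smooth. Finally, $U$ is smooth, is finite over $\C^2$, and has the same function field as $S$. Hence $U=\pi^{-1}(\C^2)$.
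\end{proof}

\begin{lemma}\label{lem:tree}
The curve $\Delta=S\setminus U$ is a normal crossing tree of $a+b+7$ smooth rational curves, each of which is mapped to itself by $\sigma$. Its dual graph is
\[
\xymatrix@C=10pt@R=4pt{
A_1\ar@{-}[r] & N_1\ar@{-}[dr] & & & & & & N'_1\ar@{-}[r] & A'_1\\
 & & C_{1,a}\ar@{-}[r] & \cdots\ar@{-}[r] & C_{1,1}\ar@{-}[r] & \cdots\ar@{-}[r] & C_{b,1}\ar@{-}[ur]\ar@{-}[dr] & & \\
A_2\ar@{-}[r] & N_2\ar@{-}[ur] & & & & & & N'_2\ar@{-}[r] & A'_2}
\]
Here $C_{1,1}^2=-3$, $A_r^2=-m-1$ and $(A'_r)^2=-n-1$. All the other components are $(-2)$-curves.
\end{lemma}

\begin{proof}
There are three kinds of boundary curves.

a) The curves $D_{1,j}$ with $1\le j\le a$ and $D_{i,1}$ with $1\le i\le b$.
Such a curve $D$ lies in $B$ and meets $B-D$ in exactly two points. For $D_{1,a}$ these lie on $\Gamma_1$ and $D_{1,a-1}$, and for $D_{b,1}$ they lie on $\Gamma_2$ and $D_{b-1,1}$. For the other curves they lie on the two neighbours in the chain. Hence the reduced preimage $C$ of $D$ is a double cover of $D$ branched at two points. It is an irreducible smooth rational curve, and so it is $\sigma$-invariant. From $\pi^*D=2C$ we get $C^2=D^2$. We give $C$ the same indices as $D$.

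b) The curves $D_{0,1}$ and $D_{1,0}$.
The curve $D_{0,1}$ lies in $B_3$ and is disjoint from the rest of $B$. Its reduced preimage is an \'etale double cover of $\PP^1$. So it consists of two disjoint curves $A_1$, $A_2$, which map isomorphically to $D_{0,1}$ and are fixed pointwise by $\sigma$. From $\pi^*D_{0,1}=2(A_1+A_2)$ we get $8A_r^2=-4(a+1)$, that is, $A_r^2=-m-1$. Likewise $D_{1,0}$ gives $A'_1$ and $A'_2$.

c) The curves $D_{1,a+1}$ and $D_{b+1,1}$.
The curve $D_{1,a+1}$ is not in $B$. It meets $B$ transversally in two points, on $D_{0,1}$ and $D_{1,a}$, and both of these curves have inertia $\sigma$. Thus its preimage is a smooth $G$-cover of $\PP^1$ with two branch points and monodromy group $\langle\sigma\rangle$. It is therefore the disjoint union of two smooth rational curves $N_1$, $N_2$, each with stabilizer $\langle\sigma\rangle$. From $\pi^*D_{1,a+1}=N_1+N_2$ we get $N_r^2=-2$. Over each of the two branch points there are two points of $S$, one on each $N_r$. So, with a suitable numbering, $N_r$ meets $A_r$ once and $C_{1,a}$ once. Likewise $D_{b+1,1}$ gives $N'_1$ and $N'_2$.

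Two adjacent curves of kind a) meet at a node of $B$, which has a single preimage. All intersections are transversal by the local form of $\pi$. This gives the graph, which has $(a+b-1)+8$ vertices.
\end{proof}

\subsection{\bf The topology of $S$ and $\sigma$}

\begin{lemma}\label{lem:trivial}
The involution $\sigma$ acts trivially on $H^*(S,\Q)$.
\end{lemma}

\begin{proof}
Decompose $H^*_c(U,\Q)$ into the four eigenspaces $H^{\pm\pm}$ of $(\sigma_1,\sigma_2)$. The $(-1)$-eigenspace of $\sigma$ is $H^{-+}\oplus H^{+-}$. We have
\[
H^{++}\oplus H^{-+}=H^*_c(U/\sigma_2,\Q).
\]
The quotient $U/\sigma_2$ is the surface $u^2=f(x)-y$ in $\C^3$, which is $\C^2$ with coordinates $x,u$. Its cohomology with compact supports is spanned by the orientation class, and $\sigma_1$ preserves this class. Hence $H^{-+}=0$. In the same way $U/\sigma_1\cong\C^2$ gives $H^{+-}=0$. So $\sigma$ acts trivially on $H^*_c(U,\Q)$.

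By Lemma \ref{lem:tree}, $\Delta$ is connected, $H^1(\Delta,\Q)=0$, and $\sigma$ preserves each component of $\Delta$. So $\sigma$ acts trivially on $H^*(\Delta,\Q)$. We conclude by taking $(-1)$-eigenspaces in the exact sequence
\[
H^i_c(U,\Q)\longrightarrow H^i(S,\Q)\longrightarrow H^i(\Delta,\Q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pi1}
The surface $S$ is simply connected.
\end{lemma}

\begin{proof}
Since $Y$ dominates $\PP^1\times\PP^1$, the function $y$ defines a morphism $\phi\colon S\to\PP^1$. The maps $A'_1\to D_{1,0}\to\PP^1$ are isomorphisms, so $A'_1$ is a section of $\phi$. Hence the fibres of $\phi$ are connected and each has a component of multiplicity one. It follows that for a smooth fibre $F$ the sequence
\[
\pi_1(F)\longrightarrow\pi_1(S)\longrightarrow\pi_1(\PP^1)=1
\]
is exact \cite[Lemma 1.5]{No}.

The support of the fibre over $\infty$ is the union of all components of $\Delta$ other than $A'_1$ and $A'_2$. It is a tree of smooth rational curves, so it has a simply connected neighbourhood in $S$. This neighbourhood contains a smooth fibre, because $\phi$ is proper. Therefore $\pi_1(F)\to\pi_1(S)$ is trivial.
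\end{proof}

\subsection{\bf The canonical divisor}

Let $\omega=\dfrac{dx\wedge dy}{uv}$.

\begin{lemma}\label{lem:omega}
The form $\omega$ is regular on $S$ and has no zeros on $U$. Its orders along the components of $\Delta$ are given in Table 2.
\end{lemma}

\begin{center}
\renewcommand{\arraystretch}{1.2}
Table 2: The canonical divisor of $S$\\[4pt]
\begin{tabular}{|l|c|c|c|}
\hline
$C$ & $C^2$ & $K_SC$ & order of $\omega$\\
\hline
$A_1,A_2$ & $-m-1$ & $m-1$ & $b-2$\\
$N_1,N_2$ & $-2$ & $0$ & $(a+1)n-2$\\
$C_{1,j}$, $2\le j\le a$ & $-2$ & $0$ & $a-3+(b-2)j$\\
$C_{1,1}$ & $-3$ & $1$ & $a+b-5$\\
$C_{i,1}$, $2\le i\le b$ & $-2$ & $0$ & $b-3+(a-2)i$\\
$N'_1,N'_2$ & $-2$ & $0$ & $(b+1)m-2$\\
$A'_1,A'_2$ & $-n-1$ & $n-1$ & $a-2$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
On $U$ the divisor of $dx\wedge dy$ is the ramification divisor of $\pi$, which is the divisor of $uv$. So $\omega$ has neither zeros nor poles on $U$.

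Let $C$ be a component of $\Delta$ over $D_{i,j}$, with ramification index $\nu\in\{1,2\}$. Write
\[
\omega=\frac{xy}{uv}\cdot\frac{dx}{x}\wedge\frac{dy}{y}.
\]
The form $\frac{dx}{x}\wedge\frac{dy}{y}$ has a simple pole along $D_{i,j}$, so its pull-back has a simple pole along $C$. Hence the order of $\omega$ along $C$ is
\[
\nu\Big(\frac{\alpha+\beta}{2}-i-j\Big)-1.
\]
Substituting from Table 1 gives the last column of Table 2, all of whose entries are positive. The column $K_SC$ follows from Lemma \ref{lem:tree} by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:omega}, the divisor of $\omega$ is effective and $K_S$ has nonnegative degree on each of its components. So $K_S$ is nef. Table 2 gives
\begin{align*}
K_S^2&=(a+b-5)+2(m-1)(b-2)+2(n-1)(a-2)\\
&=8mn-4m-4n+1=2(2m-1)(2n-1)-1>0.
\end{align*}
Thus $S$ is minimal of general type.

The affine parts of $\Gamma_1$ and $\Gamma_2$ are two copies of $\C$ meeting in $ab$ points. Stratifying $\C^2$ by the number of preimages, we find
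\[
e(U)=4(ab-1)+2(2-2ab)+ab=ab.
\]
By Lemma \ref{lem:tree}, $e(\Delta)=a+b+8$. Hence
\[
e(S)=ab+a+b+8=4mn+4m+4n+11,
\]
and Noether's formula gives $\chi(\OO_S)=mn+1$. By Lemma \ref{lem:pi1}, $S$ is simply connected, so $q(S)=0$ and $p_g(S)=mn$. The assertions on $\sigma$ follow from Lemma \ref{lem:trivial} and Theorem \ref{thm:bounds}$(i)$.
\end{proof}

\begin{rmk}
The proof did not use the fixed point formulas, so they provide an independent check. The isolated fixed points of $\sigma$ lie over $B_1\cap B_2=\Gamma_1\cap\Gamma_2$, so $k=ab$. The fixed divisor $R$ consists of $C_{1,1}$, the four curves $A_r$, $A'_r$, and $m+n$ curves of self-intersection $-2$. Therefore
\begin{align*}
k+e(R)&=ab+2(m+n+5)=e(S),\\
k-K_SR&=ab-(2m+2n-3)=4\chi,\\
R^2&=-4m-4n-7=K_S^2-8\chi.
\end{align*}
Since $b_1(S)=0$, the first equality and Proposition \ref{prop:fix}$(i)$ give a second proof of Lemma \ref{lem:trivial}.
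\end{rmk}

\section{Examples}

We keep the notation of Section 4.

\begin{prop}\label{prop:basis}
The forms $x^sy^t\omega$ with $0\le s<m$ and $0\le t<n$ are a basis of $H^0(S,K_S)$.
\end{prop}

\begin{proof}
The pole order of $x^sy^t$ is
\[
\begin{array}{ll}
2t\le b-3 & \text{along } A_r,\\
s+(a+1)t\le(a+1)n-m-3 & \text{along } N_r,\\
2(s+jt)\le a-3+(b-3)j & \text{along } C_{1,j},\ 1\le j\le a.
\end{array}
\]
The symmetric bounds hold along the remaining components of $\Delta$. By Table 2 the forms are regular. They are linearly independent, and there are $mn=p_g(S)$ of them.
\end{proof}

For $m=n=1$ we obtain surfaces with $K^2=p_g=1$, which belong to the family described in \cite{Cat79}. Here $\Delta$ consists of a $(-3)$-curve and two configurations of type $E_6$.

Next let $m=1$ and $n\ge2$. Eliminating $x$, we can write $U$ as
\[
u^2=f\big(h(y)-v^2\big)-y.
\]
The simplest instance is $u^2=(y^{2n+1}-v^2)^3-y$. For general $y$ the right side has six distinct roots in $v$, so $\phi$ is a fibration of genus $2$. By Proposition \ref{prop:basis} the canonical map is composed with $\phi$. We have $q=0$, $\chi=n+1$ and $K_S^2=4\chi-7$. For $n\ge4$ these are the counterexamples to the assertion of \cite{Cai06} mentioned in the Introduction. They also show that the lower bound in Theorem \ref{thm:bounds}$(iv)$ is optimal up to the additive constant.

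Finally let $m,n\ge2$. By Proposition \ref{prop:basis} the canonical map is the map $(x,y)\colon S\to\PP^1\times\PP^1$, of degree $4$, followed by the embedding given by $\OO(m-1,n-1)$. An element of $\Aut_\Q(S)$ acts trivially on $H^0(S,K_S)$, so it fixes $x$ and $y$ and lies in $G$. Since $\sigma_1$ and $\sigma_2$ change the sign of $\omega$, we get
\[
\Aut_\sharp(S)=\Aut_\Z(S)=\Aut_\Q(S)=\langle\sigma\rangle\cong\Z/2.
\]
For fixed $m$ the slope $K_S^2/\chi$ tends to $8-4/m$ as $n\to\infty$. Hence the coefficient $8$ in Theorem \ref{thm:bounds}$(iv)$ is optimal as well.

\begin{rmkN}
Peters \cite{Pet} showed that if $S$ is of general type, $|K_S|$ has no base points and $\Aut_\Z(S)\ne1$, then $K_S^2=8\chi$ or $K_S^2=9\chi$. Our examples are consistent with this: the bounds in the proof of Proposition \ref{prop:basis} are strictly smaller than the orders in Table 2, so every component of $\Delta$ lies in the fixed part of $|K_S|$. All the examples contain $(-2)$-curves, so $K_S$ is never ample.
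\end{rmkN}

\end{document}
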